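\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{\large\bf Flavour Universal Dynamical Electroweak Symmetry Breaking
with a Calculable Light Higgs Boson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the flavour universal see-saw of Burdman and Evans all twelve quark and
lepton doublets condense with singlet fermions, and the composite Higgs boson
has a mass of several hundred GeV. We show that the same fermions can give a
125~GeV Higgs boson if one singlet mass is generated together with the
electroweak condensate. We solve the model for an arbitrary singlet mass
matrix, at leading order in the number of doublets. The effective potential is
convex in the squared dynamical masses, so the vacuum is unique. The divergent
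part of the Higgs quartic coupling cancels and leaves a finite sum rule over the
singlet spectrum. This quartic needs no tadpole and is unaffected by
quadratically divergent gauge loops. The sum rule bounds the Higgs mass in terms
of the spread of the singlet masses, and singlets near 10 and 50~TeV reproduce
the observed top and Higgs masses. We give an anomaly free $SU(12)$ gauge model
for the interactions, with all quark and lepton masses and mixings, a GIM
mechanism and no light pseudo-Nambu-Goldstone bosons besides the Higgs. The weak
scale remains finely tuned.
\end{abstract}

\section{Introduction}

Electroweak symmetry (EWS) can be broken by a fermion condensate, as in
technicolour \cite{TC} or top condensation \cite{topcond}. In the top see-saw
\cite{seesaw} the left handed top condenses with a heavy singlet, which
separates the top mass from the weak scale. Burdman and Evans \cite{BE} extended
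this to a model in which every doublet condenses and flavour resides entirely in
the singlet masses. Their Higgs boson has a mass of (400--700)~GeV, so the model
is now excluded. Their gauge realizations also left light singlet
pseudo-Nambu-Goldstone bosons (pNGB) and an assumed vacuum alignment, and their
quark model had no mixing angles.

Later work has obtained a light Higgs boson from the top sector, mostly by making
it a pNGB \cite{KG}. In the models of Cheng, Dobrescu and Gu \cite{CDG,CG} the
quartic coupling comes from a tadpole, that is from a bare singlet mass enhanced
by the square of the cut-off. Electroweak loops correct it by an amount that
grows quadratically with an unknown scale $M_\rho$; Ref.~\cite{CDG} finds
$\Delta m_h^2\simeq-(0.079\,vM_\rho/f)^2$, with $f$ the symmetry breaking scale.
In the top-mode model \cite{fukano} $m_h$ is proportional to a pseudo-scalar mass
which is set by free couplings. Von Gersdorff, Pont\'on and Rosenfeld \cite{GPR}
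reduce the cut-off dependence with vector resonances and infrared fixed points,
but typically need a tadpole as well. A singlet scalar has been used to lower the
Higgs mass in neutrino condensation \cite{KH}, and Coito, Faubel and Santamaria
\cite{CFS} made that singlet composite. Their examples have compositeness scales
of $10^{12}$~GeV or more. Hill \cite{hill} has proposed another route, which
gives up the point-like interaction. None of these models obtains all the fermion
masses from a common see-saw.

In this paper we show that the flavour universal see-saw contains its own source
of a small quartic. As in Refs.~\cite{CDG,fukano,CFS}, we let a singlet mass be
dynamical. Our main result, derived in Section~2, is that the quartic is then
\beq
\lambda=\frac{y^4}{16\pi^2}\left(A_0-\frac{A_1^2}{A_2}\right).
\label{main}
\eeq
Here $y$ is the universal Yukawa coupling, $A_0$ and $A_1$ are finite functions
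of the singlet fermion spectrum, and $A_2$ grows as the logarithm of the cut-off.
No four fermion coupling appears. The 21 light flavours, which are absent from
the top see-saw, supply most of $\lambda$ and bring it to the observed size. The
cancellation behind Eq.~(\ref{main}) resembles the Weinberg sum rules that are
imposed on composite Higgs models \cite{WSR}, but here it holds for every singlet
mass matrix. In Section~3 we give a gauge model and discuss its phenomenology. To
our knowledge this is the first condensate model to combine a cut-off insensitive
125~GeV Higgs mass with a see-saw for all the quarks and leptons.

We work in the fermion loop approximation of Ref.~\cite{BE}, which is the leading
order in $1/N$ for $N=12$ doublets. As is usual in this subject, the reduction of
a strongly coupled broken gauge theory to a four fermion theory is an assumption.
We also do not solve the fine tuning problem. Precision data require heavy
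singlets, and in our example the weak scale is tuned to about one part in $10^7$,
which is considerably worse than in Refs.~\cite{CG,GPR}.

\section{The See-Saw with a Dynamical Singlet Mass}

Let $Q_L$ denote the twelve doublets, three families of three quark colours and a
lepton. Let $F_R$ denote the right handed fermions, including neutrinos. Each of
the 24 flavours has two vector-like singlet partners, $\chi$ and $\psi$, and we
group $F_R$, $\chi$ and $\psi$ into isospin pairs. The mass matrix of one flavour
in Ref.~\cite{BE} is, after interchanging the names $\chi_L$ and $\psi_L$,
\beq
(\bar Q_L,\bar\chi_L,\bar\psi_L)
\begin{pmatrix} m_1&0&0\\ m_4&m_5&0\\ 0&m_3&m_2\end{pmatrix}
\begin{pmatrix}\chi_R\\ \psi_R\\ F_R\end{pmatrix}.
\label{texture}
\eeq
There $m_1$ breaks EWS, flavour is carried by $m_5$ (called $M^{U,D}$), and the
other entries are held fixed in computing the Higgs mass. The result is
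$m_h=2m_1$.

We make two changes. Flavour is moved to $m_2$, and $m_4$ is generated in the
same way as $m_1$. With $\tau_A=(1,i\vec\tau)$ acting on isospin, and a sum over
the twelve doublets in each bilinear, the interactions are
\beq
G_h\sum_A\left({\rm Re}\,\bar Q_L\tau_A\chi_R\right)^2
+G_\phi\sum_A\left({\rm Re}\,\bar\chi_L\tau_A\chi_R\right)^2
-m_0(\bar\chi_L\chi_R+{\rm h.c.}),
\label{fourf}
\eeq
with cut-off $\Lambda$. The small mass $m_0>0$ serves only to lift three singlet
pNGB. In terms of real auxiliary fields, $h=h_A\tau_A$ and $\phi=\phi_A\tau_A$,
Eq.~(\ref{fourf}) is equivalent to
\beq
-\left(\bar Q_Lh\chi_R+\bar\chi_L\phi\chi_R+{\rm h.c.}\right)
-\frac{h_Ah_A}{G_h}-\frac{(\phi_0-m_0)^2+\vec\phi^{\,2}}{G_\phi}.
\eeq
The field $h$ is a single Higgs doublet. We write $x=h_Ah_A=m_1^2$ and
$s=\phi_A\phi_A=m_4^2$, so that $h^\dagger h=x$ and $\phi^\dagger\phi=s$.

The remaining masses form a matrix ${\cal M}$, which connects the left handed
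singlets to the right handed singlets other than $\chi_R$. Until
Section~\ref{numbers} we allow ${\cal M}$ to be arbitrary and to involve any
number of extra singlets.

\subsection{The Vacuum}

The complete mass matrix is
\beq
{\bf M}=\begin{pmatrix}h&0\\ \Pi\phi&{\cal M}\end{pmatrix},
\eeq
where $\Pi$ embeds $\chi_L$ among the left handed singlets. Let $t$ be the
squared Euclidean momentum. Taking the Schur complement of the lower right block
of $t+{\bf M}^\dagger{\bf M}$, and using
$1-{\cal M}(t+{\cal M}^\dagger{\cal M})^{-1}{\cal M}^\dagger
=t(t+{\cal M}{\cal M}^\dagger)^{-1}$, gives
\begin{gather}
\det(t+{\bf M}^\dagger{\bf M})=\det(t+{\cal M}^\dagger{\cal M})\,
\det\left(t+h^\dagger h+\phi^\dagger K\phi\right),\label{det}\\
K(t)=\Pi^\dagger\frac{t}{t+{\cal M}{\cal M}^\dagger}\Pi .
\end{gather}
The $24\times24$ matrix $K$ satisfies $0<K\le1$, and $1-K=O(1/t)$ at large $t$.
Since $\phi/\sqrt s$ is unitary, the last determinant in Eq.~(\ref{det}) equals
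$\det(t+x+sK)$.

The fermion loop therefore depends only on $x$ and $s$. At fixed $s$ the tree
level term is smallest for $\vec\phi=0$ and $\phi_0=\sqrt s$. Up to a constant
the potential becomes
\beq
V(x,s)=\frac{x}{G_h}+\frac{s-2m_0\sqrt s}{G_\phi}
-\frac1{8\pi^2}\int_0^{\Lambda^2}t\,dt\;\Tr\ln\left(t+x+sK\right).
\label{V}
\eeq
The argument of the logarithm is linear in $x$ and $s$. The second variation is
\beq
8\pi^2\,\delta^2V=\int_0^{\Lambda^2}t\,dt\;
\Tr\left(\frac{\delta x+K\delta s}{t+x+sK}\right)^2+\eta\,\delta s^2,
\qquad \eta=\frac{4\pi^2m_0}{G_\phi s^{3/2}},
\label{hess}
\eeq
which is positive unless $\delta x=\delta s=0$. Thus $V$ is strictly convex on
the quadrant $x,s\ge0$. It also grows at infinity, so it has exactly one minimum.
An $SU(2)_L$ transformation brings $h$ to $m_1\cdot1$. The vacuum is therefore
unique up to gauge transformations and preserves electric charge, and $m_1$ is
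the same for all flavours.

The gap equations are
\beq
\frac1{G_h}=\int_0^{\Lambda^2}\frac{t\,dt}{8\pi^2}\,\Tr\frac1{t+x+sK},\qquad
\frac{1-m_0/\sqrt s}{G_\phi}=\int_0^{\Lambda^2}\frac{t\,dt}{8\pi^2}\,
\Tr\frac K{t+x+sK}.
\label{gap}
\eeq
For any $x>0$ and $s>m_0^2$ they define positive couplings, and by convexity that
point is then the global minimum. We may therefore trade $G_h$ and $G_\phi$ for
$m_1$ and $m_4$. We take $m_1$ much smaller than the singlet masses, and these
much smaller than $\Lambda$, and drop power corrections in both ratios.

\subsection{The Higgs Mass}

Let $H$ be the canonically normalized doublet, with $x=y^2|H|^2$ and
$\langle|H|^2\rangle=v^2/2$. Eliminating the heavy singlet scalar leaves the
potential $U(x)=\min_sV(x,s)$, whose curvature is
\beq
U''=V_{xx}-\frac{V_{xs}^2}{V_{ss}}
=\min_c\left(V_{xx}-2cV_{xs}+c^2V_{ss}\right).
\eeq
The Higgs mass at zero momentum is $m_h^2=2\lambda_{\rm eff}v^2$, with
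$\lambda_{\rm eff}=y^4U''/2$. From Eq.~(\ref{hess}),
\beq
\lambda_{\rm eff}=\frac{y^4}{16\pi^2}\min_c\left[
\int_0^{\Lambda^2}t\,dt\;\Tr\left(\frac{1-cK}{t+x+sK}\right)^2+c^2\eta\right].
\label{variance}
\eeq

Holding $m_4$ fixed corresponds to $c=0$. The integral is then
$24\ln\Lambda^2$ at leading logarithm. With Eq.~(\ref{PS}) below this gives
$\lambda_{\rm eff}=y^2$, and we recover $m_h=2m_1$. For $c=1$, on the other hand,
the integrand falls as $t^{-3}$ and the integral converges. The minimum lies
below this finite value, whatever the singlet masses.

The term in $\eta$ is the tadpole contribution used in Ref.~\cite{fukano}. It is
below about one per cent of the total in our example (see Section~\ref{scalars}),
and we now drop it.

To evaluate the integral, suppose that ${\cal M}$ splits into one block per
flavour, as it does in the model of Section~3. Consider one flavour at $x=0$. Let
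$M_n$ be the masses of its right handed eigenstates, and let $c_n$ be the
probability of finding $\chi_R$ in the $n$th state. That state has Yukawa
coupling $y\sqrt{c_n}$ to $Q_L$ and $H$. The massless state $n=0$ is the standard
model (SM) fermion. We keep $c_0=y_t^2/y^2$ for the three colours of the top and
neglect $c_0$ for the other 21 flavours.

By the same Schur complement, $(t+sK)^{-1}$ is the $\chi_R$ diagonal element of
$(t+{\bf M}^\dagger{\bf M})^{-1}$. The corresponding element of
${\bf M}^\dagger{\bf M}$ is $s$. Hence $\sum_nc_n=1$, $\sum_nc_nM_n^2=s$, and
\beq
\frac1{t+sK}=\sum_n\frac{c_n}{t+M_n^2},\qquad
\frac K{t+sK}=\sum_n\frac{d_n}{t+M_n^2},\qquad d_n=\frac{c_nM_n^2}s .
\label{spectral}
\eeq
Their difference is
\beq
R(t)=\sum_n\frac{r_n}{t+M_n^2},\qquad r_n=c_n-d_n,\qquad\sum_nr_n=0 .
\eeq
Every integral we need has the form
\beq
\int_0^{\Lambda^2}\frac{t\,dt}{(t+M_n^2)(t+M_m^2)}=\ln\Lambda^2-F_{nm},\qquad
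F_{nm}=\frac{M_n^2\ln M_n^2-M_m^2\ln M_m^2}{M_n^2-M_m^2},
\eeq
with $F_{nn}=1+\ln M_n^2$. The bracket in Eq.~(\ref{variance}) is then
$A_0-2(c-1)A_1+(c-1)^2A_2$, where
\begin{gather}
A_0=-\sum r_nr_mF_{nm},\qquad A_1=-\sum r_nd_mF_{nm},\nonumber\\
A_2=24\ln\Lambda^2-\sum d_nd_mF_{nm}.
\label{As}
\end{gather}
The sums run over $n$, $m$ and the 24 flavours. The cut-off has cancelled from
$A_0$ and $A_1$ because $\sum_nr_n=0$. Minimizing over $c$ gives
Eq.~(\ref{main}).

Only $F_{00}$ is singular as $x\to0$, and in it we must keep the top mass,
$F_{00}=1+\ln m_t^2$. In the SM the top loop gives
\beq
\lambda_{\rm eff}=\lambda(\mu)+\frac{3y_t^4}{16\pi^2}\ln\frac{\mu^2}{m_t^2},
\eeq
where $\lambda(\mu)$ is the $\overline{\rm MS}$ coupling. Comparing the two
expressions, Eq.~(\ref{main}) gives $\lambda(\mu)$ if we set
$F_{00}=1+\ln\mu^2$.

Finally, the kinetic term of $H$ comes from loops of $Q_L$ with each of the
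states $n$. To logarithmic accuracy it gives the Pagels-Stokar relation \cite{PS}
\beq
\frac{16\pi^2}{y^2}=\sum c_n\ln\frac{\Lambda^2}{M_n^2},
\label{PS}
\eeq
summed over $n$ and flavours, with $M_0$ replaced by $\mu$. The coupling $y$ is
itself a low energy quantity, since $y^2$ is the sum of the squared Yukawa
couplings of one flavour. At fixed $y$ the cut-off enters $\lambda$ only through
$A_1^2/A_2$, which is suppressed by $1/\ln\Lambda^2$.

\subsection{A Bound from the Singlet Spectrum}

Since $A_2>0$, we have $\lambda\le y^4A_0/16\pi^2$. We can bound $A_0$ knowing
only that the heavy masses lie between $M_-$ and $M_+$. Put $a=M_-^2$ and
$b=M_+^2$. For one flavour, let $\langle\cdots\rangle$ denote the average over
the heavy levels $u=M_n^2$ with weights $c_n/(1-c_0)$. Then
$\bar u=\langle u\rangle=s/(1-c_0)$, and
\beq
R(t)=c_0\left\langle\frac u{t(t+u)}\right\rangle+\langle k(u)\rangle,\qquad
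k(u)=\frac{1-u/\bar u}{t+u}.
\eeq
The function $k(u)=-1/\bar u+(1+t/\bar u)/(t+u)$ is convex in $u$. Its average is
thus at least $k(\bar u)=0$. It is at most the value at $\bar u$ of the chord
between $a$ and $b$, which is
\beq
\frac{(b-\bar u)(\bar u-a)}{\bar u\,(t+a)(t+b)} .
\eeq
Using $\bar u+ab/\bar u\ge2\sqrt{ab}$ we obtain
\beq
0\le R(t)\le\frac{c_0\,b}{t(t+b)}+\frac{(M_+-M_-)^2}{(t+a)(t+b)} .
\eeq
The contribution of this flavour to $A_0$ is $\int t\,dt\,R^2$. Both $R$ and its
upper bound behave as $c_0/t$ at small $t$, so they receive the same infrared
subtraction. Integrating, with $\mu=M_-$, $\rho=M_+/M_-$ and
$r=(\rho-1)/(\rho+1)$, we find
\begin{align}
16\pi^2\lambda(M_-)\le{}&24\,y^4r^2
\left[\frac{\rho^2+1}{\rho^2-1}\ln\rho^2-2\right]\nonumber\\
&+6\,y^2y_t^2\,r\left[\frac{\rho^2\ln\rho^2}{\rho^2-1}-1\right]
+3y_t^4\left[\ln\rho^2-2\right].
\label{bound}
\end{align}
This holds for any number of singlets. The bound on the contribution of a light
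flavour to $A_0$ is the best possible: it is attained by two levels at $M_\pm$
with $s=M_+M_-$.

For degenerate singlets Eq.~(\ref{bound}) gives
$\lambda(M_-)\le-6y_t^4/16\pi^2$, so the Higgs boson is too light. At 10~TeV the
data require $\lambda=0.070$ and $y_t=0.77$, as we recall below. For $\rho=3$ and
$y^2\le1.2$ the bound is $\lambda\le0.063$. With $M_-=10$~TeV and such values of
$y$, the observed Higgs mass therefore requires the singlet masses to spread over
more than a factor of three.

\subsection{Gauge Corrections}

Electroweak loops distinguish $h$ from $\phi$, so we must check that they do not
undo the cancellation. By dimensional analysis, a term in $V$ proportional to
$\Lambda^2$ is at most quadratic in the fields. At $\vec\phi=0$ the allowed terms
are $x$, $s$ and $m_0\sqrt s$; the last needs a factor of $m_0$ because only
$m_0$ breaks $\chi_R\to-\chi_R$. These terms redefine $G_h$, $G_\phi$ and $m_0$.
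They change the couplings needed to solve Eq.~(\ref{gap}), but they drop out of
Eq.~(\ref{main}). There is thus no analogue of the $M_\rho^2$ correction of
Ref.~\cite{CDG}.

The leading logarithms of order $g^2$ also cancel. Above the singlet masses let
$\Phi$ be the canonically normalized singlet field, with Yukawa coupling
$y_\phi$, and write the quartic potential as
$\lambda_H|H|^4+2\lambda_m|H|^2|\Phi|^2+\lambda_\Phi|\Phi|^4$. Keep the fermion
loops and the $SU(2)_L$ terms of order $g^2$. With $N_f=24$ and a dot denoting
$16\pi^2d/d\ln\mu$,
\begin{align}
\dot y&=y\left(N_fy^2-\tfrac94g^2\right),\qquad\dot y_\phi=N_fy_\phi^3,
\nonumber\\
\dot\lambda_H&=4N_fy^2\lambda_H-2N_fy^4-9g^2\lambda_H,\nonumber\\
\dot\lambda_m&=2N_f(y^2+y_\phi^2)\lambda_m-2N_fy^2y_\phi^2-\tfrac92g^2\lambda_m,
\nonumber\\
\dot\lambda_\Phi&=4N_fy_\phi^2\lambda_\Phi-2N_fy_\phi^4 .
\end{align}
Each of the ratios $\lambda_H/y^4$, $\lambda_m/y^2y_\phi^2$ and
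$\lambda_\Phi/y_\phi^4$ has derivative $-2N_f$. All three vanish at $\Lambda$, so
they remain equal. The combination $\lambda_H-\lambda_m^2/\lambda_\Phi$, which is
the low energy quartic, therefore stays zero.

QCD multiplies all the masses of a quark flavour by a common factor and also
preserves the cancellation. Hypercharge running changes $m_1/m_4$ by about one
per cent or less. The terms of fourth order in the electroweak couplings do
contribute, but they are only $0.0014$ per unit of $\ln\mu$.

Higher orders in $1/N$ are controlled by a symmetry. For $G_h=G_\phi$ and
vanishing singlet masses, Eq.~(\ref{fourf}) is invariant under an $Sp(4)$ acting
on $(Q_L,\chi_L)$ and an $SU(2)$ acting on $\chi_R$. The Higgs doublet is then an
exact Goldstone boson. Corrections to $\lambda$ must therefore contain the
breaking of this symmetry.

\subsection{The Observed Top and Higgs Masses}
\label{numbers}

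We now return to Eq.~(\ref{texture}). With $w=m_2^2+m_3^2$ one finds
\begin{gather}
\frac K{t+sK}=\frac{t+w}{\Delta(t)},\qquad
R(t)=\frac{m_5^2(t+m_2^2)}{t\,\Delta(t)},\nonumber\\
\Delta(t)=t^2+(w+m_4^2+m_5^2)\,t+m_2^2m_5^2+m_4^2w .
\end{gather}
The zeros of $\Delta$ are at $t=-M_{1,2}^2$. The residue of $R$ at $t=0$ gives
the SM Yukawa coupling of the flavour,
\beq
y_f^2=y^2\,\frac{m_2^2m_5^2}{m_2^2m_5^2+m_4^2(m_2^2+m_3^2)} .
\label{yuk}
\eeq
As $m_2$ varies, $y_f$ takes every value below $ym_5/\sqrt{m_4^2+m_5^2}$. Light
fermions have small $m_2$, so their hierarchy does not raise the cut-off. They
all have $R=m_5^2/\Delta$, and so they all contribute to $\lambda$.

To compare with experiment we run the SM couplings up from the weak scale values
of Ref.~\cite{buttazzo}. For pole masses $m_t=172.4$~GeV and $m_h=125.2$~GeV,
$(\lambda,y_t)$ is $(0.126,0.93)$ at $m_t$, $(0.097,0.85)$ at 1~TeV and
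$(0.070,0.77)$ at 10~TeV. The top mass makes the last value of $\lambda$
uncertain by about $0.002$. A change in $\lambda$ at 10~TeV is multiplied by
$0.79$ in running down, so
\beq
m_h\simeq125.2~{\rm GeV}\,\sqrt{1+6.3\,[\lambda(10~{\rm TeV})-0.070]} .
\label{mh}
\eeq

Take $m_3=m_4$. The light flavours then have $M_1M_2=m_4^2$ and $M_2-M_1=m_5$. We
set $M_1=\mu=10$~TeV and $\Lambda=400$~TeV, and use units of $M_1$. Consider
$m_3^2=m_4^2=5$ and $m_5=4$, with $m_2^2=5$ for the top. The spectrum is
\beq
\begin{array}{llll}
{\rm light:}&M_n^2=(1,25),&c_n=(\frac56,\frac16),&d_n=(\frac16,\frac56),\\[4pt]
{\rm top:}&M_n^2=(0,5,26),&c_n=(\frac8{13},\frac5{21},\frac{40}{273}),&
d_n=(0,\frac5{21},\frac{16}{21}).
\end{array}
\eeq
Each light flavour contributes $(0.661,0.742,3.489)$ to $(A_0,A_1,A_2)$ and
$6.841$ to the sum in Eq.~(\ref{PS}). Each top colour contributes
$(0.476,0.768,3.434)$ and $6.517$. Adding 21 of the first to three of the second
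gives the middle row of Table~\ref{tab}. The other rows follow in the same way,
with $m_2$ chosen each time to give the top mass.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccccc}
\hline
$M_2/M_1$&top $m_2^2$&$A_0$&$A_1$&$A_2$&$y^2$&$y_t$&$\lambda$&$m_h$ (GeV)\\
\hline
4&9.5&9.25&15.19&95.2&0.97&0.77&0.041&113\\
5&5&15.31&17.90&83.6&0.97&0.77&0.068&124\\
6&3.8&21.40&19.80&74.0&0.96&0.77&0.095&135\\
\hline
\end{tabular}
\caption{\small\em The Higgs mass from Eqs.~(\ref{main}), (\ref{As}), (\ref{PS})
and (\ref{mh}), for $m_3=m_4$, $M_1=10$~TeV and $\Lambda=400$~TeV.}
\label{tab}
\end{table}

The observed mass is reached at $M_2/M_1\simeq5.1$. The relation $m_h=2m_1$ would
give 340~GeV for the same parameters. This is a fit of one mass ratio, and not a
parameter free prediction. What the sum rule predicts is the relation between
$m_h$ and the singlet spectrum.

A different regulator would add a constant to the logarithm in $A_2$. Changing it
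by one unit per flavour, at fixed $y$, moves the middle row between
$\lambda=0.059$ and $0.073$. QCD running raises the masses and couplings of the
quark partners by about 15\% relative to those of the leptons. Including these
effects and those of order $1/N$, we estimate an uncertainty of 30\% in
$\lambda$, or 8~GeV in $m_h$. A shift of less than one unit in $M_2/M_1$ would
compensate for it.

\section{Dynamics From a Broken $SU(12)$ Symmetry}

The two couplings in Eq.~(\ref{fourf}) must be nearly equal, and only the real
parts of the bilinears should be critical. The second idea is taken from
Ref.~\cite{GPR}. We obtain both from the gauged flavour symmetry of
Refs.~\cite{randall,BE}, by placing $\chi_L$ in the same representation as $Q_L$.
Following a suggestion of Ref.~\cite{BE}, we use scalars in place of hypercolour.
They are all $SU(2)_L$ singlets with masses of order $\Lambda$, so EWS is broken
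only by the fermion condensate.

\subsection{A Renormalizable Model}

The gauge group is $SU(12)\times SU(2)_L\times SU(3)'\times U(1)_1\times U(1)_2$,
and the fields are listed in Table~\ref{fields}. The symbol $12'$ denotes three
families of an $SU(3)'$ triplet and a singlet, with the usual values of $B-L$.
Every fermion other than $Q_L$ comes as a pair with $I=\pm\frac12$. The only
fermions not present in Ref.~\cite{BE} are the spectators $P$.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
&$SU(12)$&$SU(2)_L$&weak index&$Y_1$&$Y_2$\\
\hline
$Q_L$&12&2&--&0&0\\
$\chi_L,\ \chi_R,\ P_R$&12&1&--&$I$&0\\
$\psi_L,\ \psi_R,\ F_R,\ P_L$&1&1&$12'$&$I+\frac12(B-L)$&1\\
$\Sigma$ (scalar)&12&1&$\overline{12'}$&$-\frac12(B-L)$&$-1$\\
$D$ (scalar)&66&1&--&0&0\\
\hline
\end{tabular}
\caption{\small\em Field content of the model.}
\label{fields}
\end{table}

The anomalies cancel as follows. There are four left handed and four right handed
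fundamentals of $SU(12)$. The third row is vector-like. The first two rows are
neutral under $SU(3)'\times U(1)_2$, and their $Y_1$ charges come in opposite
pairs, so every anomaly odd in $Y_1$ vanishes. The number of $SU(2)_L$ doublets
is even.

The Yukawa couplings and masses are
\begin{align}
-{\cal L}={}&y_5\,\bar\chi_L\Sigma\psi_R+y_P\,\bar P_R\Sigma P_L
+m_3\,\bar\psi_L\psi_R+\bar\psi_Lm_2F_R+m_0\,\bar\chi_L\chi_R\nonumber\\
&+D^\dagger\left(y_Q\,Q_L\epsilon Q_L+y_L\,\chi_L\epsilon\chi_L
+y_R\,\chi_R\epsilon\chi_R\right)+{\rm h.c.},
\label{lag}
\end{align}
where $\epsilon$ contracts isospin. The matrix $m_2$ consists of four arbitrary
$3\times3$ blocks, for the up, down, neutrino and charged lepton sectors. The
other couplings are taken to be real and symmetric under isospin and under $U(12)$
rotations of the weak index.

The mass and mixing terms left out of Eq.~(\ref{lag}) are forbidden by three
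symmetries. These are a parity under which $P$ is odd, the parity
$\chi_R\to-\chi_R$, and the family symmetry $U(3)^4$ of $F_R$. The last two are
broken only softly, by $m_0$ and $m_2$. A very small breaking of the first would
allow $P$ to decay.

The potential $\kappa\,\Tr(\Sigma^\dagger\Sigma-V_0^2)^2$, with $\kappa>0$, is
minimized by $V_0$ times a unitary matrix. A gauge transformation brings this to
$V_0\cdot1$. Of the 153 generators of
$SU(12)\times SU(3)'\times U(1)_1\times U(1)_2$, nine remain unbroken. They are
the diagonal colour group and $Y=Y_1+\frac12(B-L)_{SU(12)}$. All 144 Goldstone
bosons of $\Sigma$ are therefore eaten. The singlet masses take the form of
Eq.~(\ref{texture}), with $m_5=y_5V_0$.

The flavourons have mass $\Lambda=g_SV_0$, where $g_S$ is the $SU(12)$ coupling.
Let $O$ be either of the $2\times2$ matrices of flavour singlet bilinears,
$\bar Q_L\chi_R$ or $\bar\chi_L\chi_R$. After a Fierz transformation, flavouron
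and $D$ exchange give the scalar interactions
\beq
G_0\,\Tr\,O^\dagger O+G_D\left(\det O+{\rm h.c.}\right)
\eeq
at leading order in $1/N$. Here $G_0=g_S^2/\Lambda^2$ is the same for both
matrices. The coupling $G_D$ is proportional to $y_Qy_R/M_D^2$ for the first and
to $y_Ly_R/M_D^2$ for the second, and we choose it positive. The vector and
tensor terms do not contribute to the potential at this order.

Let $X_A$ be the bilinears with $\tau_A$ inserted. They obey
$\sum_A|X_A|^2=2\Tr\,O^\dagger O$ and $\sum_AX_A^2=4\det O$, so the interaction
is
\beq
\tfrac12(G_0+G_D)\sum_A({\rm Re}\,X_A)^2
+\tfrac12(G_0-G_D)\sum_A({\rm Im}\,X_A)^2 .
\eeq
The first term is Eq.~(\ref{fourf}). We take it close to critical,
$G_0+G_D\simeq8\pi^2/12\Lambda^2$, with $G_D$ a sizeable fraction of $G_0$. The
second term and the channels involving $P_R$ are then sub-critical and give no
light states. The gap equations (\ref{gap}) are met by adjusting $g_S$ and
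$y_L-y_Q$. In the example of Section~\ref{numbers}, $G_h$ and $G_\phi$ differ by
about 4\%.

Flavour is broken only by $m_2$. Write each block as
$m_2^f=W_L^f\,\hat m_2^f\,W_R^{f\dagger}$, with $\hat m_2^f$ diagonal. Rotate
$F_R$ by $W_R^f$, and rotate the components of $Q_L$, $\chi$ and $\psi$ of the
same charge by $W_L^f$. Every other entry of Eq.~(\ref{texture}) is proportional
to the unit matrix, so the mass matrix splits into one block per flavour. The
masses follow from Eq.~(\ref{yuk}). The CKM matrix is $W_L^{U\dagger}W_L^D$, and
lepton mixing arises in the same way. The observed masses and arbitrary mixing
angles and phases can thus be obtained, with Dirac neutrinos. This placement of
flavour is analogous to the left handed compositeness of Ref.~\cite{RW}.

\subsection{Phenomenological Considerations}

\subsubsection{Precision Measurements}

Each light left handed fermion has a singlet admixture, of probability
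\beq
\varepsilon=m_1^2\sum_n\frac{c_n}{M_n^2}
=\frac{m_1^2(m_3^2+m_5^2)}{m_3^2m_4^2} .
\eeq
Such mixings are strongly constrained \cite{popovic}. Here $\varepsilon$ is
common to all the light quarks and leptons, so it can be moved into the gauge
boson propagators, as in Ref.~\cite{oblique}.

The couplings to the SM currents are
$g(1-\varepsilon)W^aJ^a+g'B(J_Y+\varepsilon J^3)$. They take their SM form in
terms of
\beq
\hat W^\pm=(1-\varepsilon)W^\pm,\qquad
\hat W^3=(1-\varepsilon)W^3+\varepsilon\,\frac{g'}{g}B .
\eeq
Both $W^\pm$ and $gW^3-g'B$ are rescaled by the same factor, so the mass terms
keep their custodial form. The kinetic terms acquire a common rescaling and the
mixing $(\varepsilon g'/2g)\hat W^3_{\mu\nu}B^{\mu\nu}$. The $S$ parameter is
defined by writing this coefficient as $-\alpha S/8s_Wc_W$. At tree level,
therefore,
\beq
S=-\frac{4s_W^2}{\alpha}\,\varepsilon,\qquad T=U=0,
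\eeq
and there is no violation of lepton universality or of the measured CKM
unitarity. In our example $\varepsilon=2.5\times10^{-4}$ and $S=-0.03$. The
global fit gives $S=-0.05\pm0.07$ and $T=0.00\pm0.06$ \cite{pdg}. The loop
contribution of the top partners to $T$ is of order
$\varepsilon\ln(M_1^2/m_t^2)$ times that of the top, and is negligible.

\subsubsection{Flavourons}

For $m_2=0$ the model has the unbroken family symmetry
$U(3)_q\times U(3)_\ell\times U(3)^4$, where the last factor acts on $F_R$. The
four blocks of $m_2$ transform as the SM Yukawa matrices do. The model thus has a
GIM mechanism to all orders, in the sense of minimal flavour violation
\cite{MFV}.

At tree level the $Z$ and Higgs couplings are flavour diagonal, because the mass
matrix is block diagonal. Flavouron and $D$ exchange can be Fierz transformed
into products of family singlet bilinears, and the neutral ones are diagonal for
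the same reason. Their strength in our example is of order
$(160~{\rm TeV})^{-2}$, well below present limits on contact interactions. The
components of $D$ carry definite baryon and lepton number, and Eq.~(\ref{lag})
conserves both.

\subsubsection{Scalars and pNGB}
\label{scalars}

The eight fields $h_A$ and $\phi_A$ comprise the three eaten Goldstone bosons,
the Higgs boson, a singlet scalar with mass of order $m_4$, and three singlet
pNGB $\vec\phi$. The second gap equation gives
$\partial V/\partial\vec\phi^{\,2}=m_0/G_\phi m_4$. Hence
\beq
m_\pi^2=\frac{y_\phi^2\,m_0}{G_\phi m_4},\qquad
\eta=\frac{4\pi^2m_\pi^2}{y_\phi^2\,m_4^2},
\eeq
with $y_\phi\gtrsim1$. Hypercharge loops add to the mass of the charged pair. A
technically natural $m_0$ of a few hundred MeV puts the neutral pNGB at 1~TeV.
Then $c^2\eta\lesssim0.1$, to be compared with $A_0-A_1^2/A_2=11.5$, which
justifies neglecting it above. No scalar other than the Higgs boson need be
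lighter than a TeV.

\section{Conclusions}

The relation $m_h=2m_1$ of the flavour universal see-saw is a consequence of
holding the singlet mass $m_4$ fixed. When $m_4$ is dynamical, the fermion
determinant involves $m_1^2$ and $m_4^2$ only through the combination
$t+m_1^2+m_4^2K(t)$. At leading order in $1/N$ this has three consequences, for
any singlet sector. The vacuum is unique. The Higgs quartic is given by the
finite expression (\ref{variance}). If the singlet masses can be diagonalized
flavour by flavour, the quartic obeys the sum rule (\ref{main}) and the bound
(\ref{bound}).

The quartic does not depend on the four fermion couplings or on quadratically
divergent gauge loops. The partners of the light quarks and leptons bring it to
the observed value when their masses spread over a factor of about five. An
anomaly free $SU(12)$ model supplies the required interactions, together with all
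the fermion masses and mixings and a GIM mechanism. Its leading low energy signal
is a negative $S$ with $T=0$, at a level that a future $Z$ factory could test.

We have not derived the four fermion description from the strong gauge dynamics,
and we have used elementary scalars at the cut-off. The singlet masses are put in
by hand, and the smallness of the weak scale is not explained.

\begin{thebibliography}{99}

\bibitem{TC} S. Weinberg, {\em Phys. Rev.} {\bf D19} 1277 (1979);
L. Susskind, {\em Phys. Rev.} {\bf D20} 2619 (1979).

\bibitem{topcond} V.A. Miransky, M. Tanabashi and K. Yamawaki,
{\em Phys. Lett.} {\bf B221} 177 (1989); W.A. Bardeen, C.T. Hill and M. Lindner,
{\em Phys. Rev.} {\bf D41} 1647 (1990).

\bibitem{seesaw} B.A. Dobrescu and C.T. Hill, {\em Phys. Rev. Lett.} {\bf 81}
2634 (1998); R.S. Chivukula, B.A. Dobrescu, H. Georgi and C.T. Hill,
hep-ph/9809470.

\bibitem{BE} G. Burdman and N. Evans, ``Flavour Universal Dynamical Electroweak
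Symmetry Breaking'', hep-ph/9811357.

\bibitem{KG} D.B. Kaplan and H. Georgi, {\em Phys. Lett.} {\bf B136} 183 (1984).

\bibitem{CDG} H.-C. Cheng, B.A. Dobrescu and J. Gu, arXiv:1311.5928.

\bibitem{CG} H.-C. Cheng and J. Gu, arXiv:1406.6689.

\bibitem{fukano} H.S. Fukano, M. Kurachi, S. Matsuzaki and K. Yamawaki,
arXiv:1311.6629; H.S. Fukano, M. Kurachi and S. Matsuzaki, arXiv:1411.1199.

\bibitem{GPR} G. von Gersdorff, E. Pont\'on and R. Rosenfeld, arXiv:1502.07340.

\bibitem{KH} J. Krog and C.T. Hill, arXiv:1506.02843.

\bibitem{CFS} L. Coito, C. Faubel and A. Santamaria, arXiv:1912.10001.

\bibitem{hill} C.T. Hill, arXiv:2503.21518.

\bibitem{WSR} D. Marzocca, M. Serone and J. Shu, arXiv:1205.0770;
A. Pomarol and F. Riva, arXiv:1205.6434.

\bibitem{PS} H. Pagels and S. Stokar, {\em Phys. Rev.} {\bf D20} 2947 (1979).

\bibitem{buttazzo} D. Buttazzo {\it et al.}, arXiv:1307.3536. For updated inputs
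see S. Antusch, K. Hinze and S. Saad, arXiv:2510.01312.

\bibitem{randall} L. Randall, {\em Nucl. Phys.} {\bf B403} 122 (1993).

\bibitem{RW} M. Redi and A. Weiler, arXiv:1106.6357.

\bibitem{popovic} M.B. Popovic and E.H. Simmons, hep-ph/0001302.

\bibitem{oblique} G. Cacciapaglia, C. Cs\'aki, C. Grojean and J. Terning,
hep-ph/0409126; C. Grojean, W. Skiba and J. Terning, hep-ph/0602154.

\bibitem{pdg} J. Erler and A. Freitas, in S. Navas {\it et al.} (Particle Data
Group), {\em Phys. Rev.} {\bf D110} 030001 (2024).

\bibitem{MFV} R.S. Chivukula and H. Georgi, {\em Phys. Lett.} {\bf B188} 99
(1987); G. D'Ambrosio, G.F. Giudice, G. Isidori and A. Strumia, hep-ph/0207036.

\end{thebibliography}
\end{document}
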